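\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pr}{\par\noindent{\bf [Proof]}\quad}
\newcommand{\prend}{\hfill$\square$\par\medskip}
\newcommand{\Vir}{{\it Vir}}
\newcommand{\1}{{\bf 1}}
\newcommand{\bC}{{\mathbb C}}

\begin{document}
\title{A dimension count for the $C_2$-cofiniteness of vertex operator algebras of moonshine type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Miyamoto's description of $C_2(V)$ for vertex operator algebras $V$ of moonshine type. It avoids Borcherds's Lie algebra and uses the character of $V$ only up to weight $7$.
\end{abstract}

\section{Introduction}
The strongly regular holomorphic vertex operator algebras (VOAs) of central charge $24$ with $V_1\neq0$ have been classified. When $V_1=0$, the moonshine VOA $V^\natural$ is expected to be the only example. We say that a VOA $V$ over $\bC$ is of \emph{moonshine type} if it has central charge $24$, a nondegenerate invariant bilinear form, and character $j(\tau)-744$, so that
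\begin{align*}
\sum_n \dim V_n\,q^n={}&1+196884q^2+21493760q^3+864299970q^4+20245856256q^5\\
&+333202640600q^6+4252023300096q^7+\cdots.
\end{align*}

\noindent{\bf Uniqueness conjecture (\cite{FLM}, as formulated in \cite{Mi})}\\
{\it Every VOA of moonshine type is isomorphic to $V^\natural$.}
\medskip

Uniqueness is known under further hypotheses, for example on the Griess algebra \cite{DGL} or on Virasoro frames \cite{LY}. Miyamoto \cite{Mi} showed that no further hypothesis is needed to determine $C_2(V)$. His proof works in the Lie algebra $B(V)$ of physical states of $V\otimes V_{{\rm II}_{1,1}}$. It uses the no-ghost theorem, Borcherds's determination of the simple roots of this generalized Kac--Moody algebra \cite{B}, and an action of a product of orthogonal groups on its root spaces. We prove his theorem without any of these tools.

\begin{thm}[Miyamoto]\label{main}
If $V$ is of moonshine type, then
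$$C_2(V)=\sum_{n\geq5}V_n+L(-1)V.$$
Hence $V$ is $C_2$-cofinite.
\end{thm}

From the character we take only $V=\bC\1\oplus V_2\oplus V_3\oplus\cdots$ and two equalities, which can be checked from the numbers above:
\begin{align}
\dim V_5&=\dim V_4+\binom{\dim V_2}{2},\tag{A}\\
\dim V_7&=\dim V_5+\dim V_2\cdot\dim V_3.\tag{B}
\end{align}
The idea is that, since $V_1=0$, a tensor $\sum a\otimes b$ of low weight can be recovered from a few of the products $\sum a_mb$. This gives injective linear maps, and (A) and (B) force them to be surjective. We obtain $V_5,V_6\subseteq C_2(V)$ in this way. The same count produces one relation in $V_6$, and its zero mode settles all higher weights at once.

For $V^\natural$ itself, $C_2$-cofiniteness was known earlier from its Virasoro frame, see \cite{DGH}, \cite{DLM}. We know of no earlier proof of Theorem \ref{main} other than \cite{Mi}. From that paper we keep the idea of counting the Virasoro components of the products of primary vectors of weights $2$ and $3$. The equalities (A) and (B) are classical replication formulas, and correspond to the roots $(2,2)$ and $(2,3)$ studied there. Lemma \ref{recover} is a version, in terms of modes, of the constraints on four-point functions used in \cite{T}, \cite{TV}. Our last step adapts an idea of Tuite and Van \cite{TV}, based on Zhu's theory \cite{Z}. They assume that a Casimir vector is a Virasoro descendant of the vacuum and deduce that the lowest primary vectors generate the VOA. Here the relation that we need is proved rather than assumed.

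\section{Products of low weight in a VOA of moonshine type}
Let $V$ be of moonshine type, with conformal vector $\omega$. Put $D=L(-1)$, and let $\equiv$ denote congruence modulo $DV$. The space $C_2(V)={\rm Span}\{u_{-2}v\mid u,v\in V\}$ contains $DV$ and $u_{-k}V$ for $k\geq2$, and it is stable under all $u_0$ and $u_{-1}$ \cite{Z}.

Let $P_k\subseteq V_k$ be the space of primary vectors, that is, those killed by $L(1)$ and $L(2)$. Put $d_k=\dim P_k$ and $M^k=U(\Vir)P_k$. We use two standard facts, whose proofs are recalled in the Appendix.
\begin{itemize}
\item[(F1)] $L(1)D$ is invertible on $V_n$ for $n\geq1$. Hence $D$ is injective on these spaces, $L(1)$ is injective on $DV$, and $P_k\cap DV=0$.
\item[(F2)] $V=\bigoplus_kM^k$. Here $M^0$ is the universal Virasoro vacuum module, and $M^k$ is a direct sum of $d_k$ Verma modules for $k\geq2$.
\end{itemize}
We write $\pi_k:V\to M^k$ for the projections, which commute with $\Vir$. On $V_k$, the map $\pi_k$ is the orthogonal projection onto $P_k$.

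The invariant form is symmetric \cite{FHL}, and we normalize it by $\langle\1,\1\rangle=1$. For $a\in V_2$ put $a(m)=a_{m+1}$. This operator lowers weights by $m$, and $\omega(m)=L(m)$. Since $V_1=0$, its adjoint is $a(-m)$, and for $e,a\in V_2$ the commutator formula reads
\begin{equation}\label{comm}
[e(m),a(l)]=(e_0a)_{m+l+2}+(m+1)(e_1a)_{m+l+1}+\delta_{m+l,0}\tbinom{m+1}{3}\langle e,a\rangle .
\end{equation}
For $e=\omega$ the first two terms add up to $(m-l)a(m+l)$.

\begin{defn}
Let $s=\sum a\otimes b$ lie in $V_2\otimes V_2$ or in $V_2\otimes P_3$, and let $h=2$ or $3$ accordingly. Set
$$X_k=X_k(s)=\sum a(h-k)b\in V_k .$$
We identify $s$ with the linear map $V_2\to V_h$, $s(e)=\sum\langle e,a\rangle b$. For $h=2$ we put $s^*=\sum b\otimes a$.
\end{defn}

Note that $X_k\in C_2(V)$ for $k\geq h+3$. Skew-symmetry and \eqref{comm} give
\begin{gather}
X_k(s^*)\equiv(-1)^kX_k(s)\qquad(h=2),\label{skew}\\
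L(1)X_k=(k-h+1)X_{k-1},\qquad L(2)X_k=(k-h+2)X_{k-2}+E_k,\label{vir}
\end{gather}
where $E_k=\sum a(h-k)L(2)b+\delta_{k,h+2}\sum\langle\omega,a\rangle b$. If $s\in P_2\otimes P_h$, then $E_k=0$. If $h=2$, then $E_k\in M^0\oplus M^2$, and for $k\geq5$ we have $E_k=u(2-k)\1$ with $u=\sum\langle\omega,b\rangle a$.

For $v\in V_k$ define $\theta(v)\in{\rm End}(V_2)$ by $\theta(v)e=e(k-2)v$. The following lemma recovers a tensor from its products.

\begin{lmm}\label{recover}\mbox{}\\
(1) If $s\in V_2\otimes V_2$ and $X_3=X_4=0$, then
$$\theta(X_5)=2s-2s^*,\qquad\theta(X_6)=7s-3s^*,\qquad\theta(X_7)=16s-4s^*.$$
(2) If $s\in V_2\otimes P_3$ and $X_4=X_5=0$, then $\theta(X_6)=\theta(X_7)=0$ and
$$3s(e)=e(4)X_7-2e(3)X_6\qquad(e\in V_2).$$
\end{lmm}

\pr
Fix $e\in V_2$ and $j\in\{2,3\}$. By \eqref{comm} there are $y,z\in V_j$, independent of $k$, with
$$e(k-j)X_k=y+kz+\delta_{j,h}\tbinom{k-j+1}{3}s(e)+\sum a(h-k)e(k-j)b .$$

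(1) Take $j=2$ and $k\geq3$. The last sum is $s^*(e)$ for $k=4$ and zero otherwise. The cases $k=3,4$ show that $y+kz=-(k-3)(s+s^*)(e)$. Now put $k=5,6,7$.

(2) The last sum vanishes for $k\geq j+2$, because $V_1=0$ and $e(3)b=\langle De,b\rangle\1=0$. For $j=2$, the cases $k=4,5$ give $y=z=0$, which proves the first claim. For $j=3$, take the second difference over $k=5,6,7$. It removes $y+kz$ and leaves $(1-2\cdot4+10)s(e)$.
\prend

\begin{lmm}\label{deriv}
Let $s\in V_2\otimes V_2$ satisfy $X_3\equiv X_4\equiv X_5\equiv0$, and write $X_2=10v$. Then
\begin{gather*}
X_3=5v(-3)\1,\qquad X_4=3v(-4)\1,\qquad X_5=2v(-5)\1,\\
L(1)X_6=10v(-5)\1,\qquad L(2)X_6=7v(-4)\1 .
\end{gather*}
\end{lmm}

\pr
For $k\geq3$ and $m=1,2$ we have $v(-k)\1\in DV$ and $L(m)v(-k)\1=(k+m)v(m-k)\1$. Since $L(1)X_k=(k-1)X_{k-1}$ and $L(1)$ is injective on $DV$, the first four formulas follow in turn. The equation $L(2)X_5=5X_3+u(-3)\1$ now becomes $14Dv=25Dv+Du$, so $u=-11v$. Hence $L(2)X_6=6X_4+u(-4)\1=7v(-4)\1$.
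\prend

The next proposition is our main tool.

\begin{prop}\label{key}
If $s\in V_2\otimes V_2$ and $X_5(s)\equiv X_6(s)\equiv0$, then $s=0$.
\end{prop}

\pr
We first show, for $k\geq3$, that $X_{k+2}\equiv X_{k+1}\equiv0$ implies $X_k\equiv0$. Write $X_{k+2}=Dy$ with $y\in V_{k+1}$. Applying $L(1)$ gives $2(k+1)y\equiv0$, so $X_{k+2}=D^2z$ with $z\in V_k$. Applying $\frac1kL(1)^2$ and $L(2)$ to this equation and using \eqref{vir}, we get
$$(k+1)X_k\equiv(8k+4)z,\qquad(k+2)X_k\equiv6kz .$$
As $(8k+4)(k+2)>6k(k+1)$, it follows that $X_k\equiv0$.

Thus $X_4\equiv X_3\equiv0$ and Lemma \ref{deriv} applies. Since $X_6\in DV$, the formula for $L(1)X_6$ gives $X_6=\frac{10}{7}v(-6)\1$. The formula for $L(2)X_6$ then reads $\frac{80}{7}v(-4)\1=7v(-4)\1$, so $v=0$. Therefore $X_3=X_4=X_6=0$. By Lemma \ref{recover}(1) we have $7s=3s^*$, which forces $s=0$.
\prend

\begin{lmm}\label{five}
$V_5\subseteq C_2(V)$.
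\end{lmm}

\pr
If $s^*=-s$, then $X_6(s)\equiv0$ by \eqref{skew}. So $X_5:\Lambda^2V_2\to V_5/DV_4$ is injective by Proposition \ref{key}, and hence surjective by (A). Both $X_5(\Lambda^2V_2)$ and $DV_4$ lie in $C_2(V)$.
\prend

\section{Structure of the spaces of higher weight}
\subsection{$P_2\otimes P_2$, $P_2\otimes P_3$ and $P_6\oplus P_7$}
By (F2) we have
\begin{gather*}
\dim V_2=1+d_2,\qquad\dim V_3=1+d_2+d_3,\qquad\dim V_4=2+2d_2+d_3+d_4,\\
\dim V_5=2+3d_2+2d_3+d_4+d_5,\\
\dim V_7=4+7d_2+5d_3+3d_4+2d_5+d_6+d_7,
\end{gather*}
so (B) becomes
\begin{equation}\label{count}
d_2^2+d_2d_3=1+2d_2+2d_3+2d_4+d_5+d_6+d_7 .
\end{equation}
Consider the tensors whose products of low weight vanish:
\begin{align*}
S^+&=\{s\in P_2\otimes P_2\mid s^*=s,\ X_k(s)=0\text{ for }k\leq5\},\\
S^-&=\{s\in P_2\otimes P_2\mid s^*=-s,\ X_k(s)=0\text{ for }k\leq4\},\\
T&=\{t\in P_2\otimes P_3\mid X_k(t)=0\text{ for }k\leq5\}.
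\end{align*}
Impose the conditions $X_k=0$ in increasing order of $k$. Once the earlier ones hold, $X_k$ is primary by \eqref{vir}, so the next condition costs at most $d_k$ dimensions. It costs nothing when \eqref{skew} gives $X_k\equiv0$, because $P_k\cap DV=0$. Also $X_0(t)=\sum a(3)b=0$ for all $t\in P_2\otimes P_3$. Hence
\begin{equation}\label{bounds}
\begin{gathered}
\dim S^+\geq\tbinom{d_2+1}{2}-1-d_2-d_4,\qquad\dim S^-\geq\tbinom{d_2}{2}-d_3,\\
\dim T\geq d_2d_3-d_2-d_3-d_4-d_5 .
\end{gathered}
\end{equation}
By \eqref{count}, these three lower bounds add up to exactly $d_6+d_7$.

\begin{prop}\label{iso}
The map $\Psi:S^+\oplus S^-\oplus T\to P_6\oplus P_7$ given by
$$\Psi(s^+,s^-,t)=\bigl(X_6(s^+)+X_6(t),\ \pi_7X_7(s^-)+\pi_7X_7(t)\bigr)$$
is bijective. Moreover, equality holds in \eqref{bounds}, $P_6\subseteq C_2(V)$, and $\theta(P_6)=S^+$.
\end{prop}

\pr
From \eqref{comm} we get $\theta(Dv)=k\theta(v)$ for $v\in V_k$, since $e(k-1)v\in V_1=0$. Likewise $\theta(L(-2)w)=7\theta(w)$ for $w\in P_5$, since $e(5)w=\langle e(-5)\1,w\rangle\1=0$. With these rules and Lemma \ref{recover}, we evaluate $\theta$ on each term of $\Psi$.

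For $s^+\in S^+$ we have $\theta(X_6(s^+))=4s^+$.

For $t\in T$, the vector $X_7-\frac{5}{12}DX_6$ is primary by \eqref{vir}, so it equals $\pi_7X_7$. Thus $\theta$ kills both $X_6(t)$ and $\pi_7X_7(t)$.

For $s^-\in S^-$ put $w=X_5\in P_5$. Then $\theta(w)=4s^-$ and $\theta(X_7)=20s^-$. From $X_6\equiv0$ and $L(1)X_6=5w$ we get $X_6=\frac12Dw$, so $L(1)X_7=3Dw$ and $L(2)X_7=7w$. Hence $X_7-\mu L(-2)w-\nu D^2w$ is primary, and equals $\pi_7X_7$, when
$$3\mu+22\nu=3,\qquad32\mu+30\nu=7,$$
that is, when $(\mu,\nu)=\frac{1}{614}(64,75)$. Therefore
$$\theta(\pi_7X_7(s^-))=4(5-7\mu-30\nu)s^-=\tfrac{744}{307}\,s^- .$$

So $\theta$ sends the two components of $\Psi(s^+,s^-,t)$ to $4s^+$ and $\frac{744}{307}s^-$. If $\Psi(s^+,s^-,t)=0$, it follows that $s^+=s^-=0$. Then $X_6(t)=X_7(t)=0$, and $t=0$ by Lemma \ref{recover}(2). Thus $\Psi$ is injective. Its domain has dimension at least $d_6+d_7$, so $\Psi$ is bijective and the bounds \eqref{bounds} are attained. Finally, $P_6=X_6(S^+)+X_6(T)$ gives the last two assertions.
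\prend

\subsection{$V_6$ and symmetric tensors in $V_2\otimes V_2$}
Set
$$S=\{s\in V_2\otimes V_2\mid s^*=s,\ \pi_6X_6(s)=0\}.$$
For $p\in P_6$, the linear form $s\mapsto\langle X_6(s),p\rangle=\sum\langle b,\theta(p)a\rangle$ depends only on $\theta(p)\in S^+$. So $S$ is cut out of the symmetric tensors by at most $\dim S^+$ equations, and Proposition \ref{iso} yields
\begin{equation}\label{dimS}
\dim S\geq\tbinom{d_2+2}{2}-\dim S^+=2+2d_2+d_4 .
\end{equation}

\begin{lmm}\label{six}
$V_6\subseteq C_2(V)$.
\end{lmm}

\pr
Put $N=M^0\oplus M^2\oplus M^4$, so that $V_6=N_6\oplus M^3_6\oplus M^5_6\oplus P_6$. The summands $M^3_6=L(-3)P_3+DM^3_5$ and $M^5_6=DP_5$ lie in $C_2(V)$, and so does $P_6$ by Proposition \ref{iso}.

Let $s\in S$ and $i\in\{3,5\}$. If some $\pi_iX_k$ were nonzero, the one with least $k$ would be primary by \eqref{vir}, so that $k=i$. But $X_i\equiv0$ by \eqref{skew}, and so $\pi_iX_i=0$. Hence all $\pi_iX_k$ vanish, and $X_6(S)\subseteq N_6$.

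Since $X_5(s)\equiv0$ for $s\in S$, Proposition \ref{key} shows that $X_6:S\to N_6/DN_5$ is injective. By (F2) the target has dimension
$$(4+5d_2+2d_4)-(2+3d_2+d_4)=2+2d_2+d_4 .$$
So the map is surjective by \eqref{dimS}, and $N_6\subseteq C_2(V)$.
\prend

The bound \eqref{dimS} also supplies the relation for the last step.

\begin{lmm}\label{relation}
There is $s\in V_2\otimes V_2$ with $X_4=3\rho L(-4)\1$, $X_5=2\rho L(-5)\1$ and
$$X_6=\alpha L(-6)\1+\beta L(-4)L(-2)\1+\gamma L(-3)^2\1+\delta L(-2)^3\1,$$
where $(\alpha,\beta,\gamma,\delta,\rho)=(6984,-2480,1271,248,5546)$.
\end{lmm}

\pr
The requirements $X_2\in\bC\omega$ and $X_4\equiv0$ amount to at most
$$d_2+(\dim V_4-\dim V_3)=1+2d_2+d_4$$
linear conditions. By \eqref{dimS}, some nonzero $s\in S$ satisfies them. We have $X_3\equiv X_5\equiv0$ by \eqref{skew}, so Lemma \ref{deriv} applies with $v=\rho\omega$ for some $\rho\in\bC$. In particular $L(1)X_6$ and $L(2)X_6$ lie in $M^0$. Thus $X_6-\pi_0X_6$ is primary, and equals $\pi_6X_6=0$. So $X_6$ has the stated form for some $\alpha,\beta,\gamma,\delta$, and $X_6\neq0$ by Proposition \ref{key}.

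In the last two formulas of Lemma \ref{deriv}, compare the coefficients of $L(-5)\1$, $L(-3)L(-2)\1$ and of $L(-4)\1$, $L(-2)^2\1$. This gives
\begin{align*}
7\alpha+4\gamma+6\delta&=10\rho,&5\beta+8\gamma+9\delta&=0,\\
8\alpha+12\beta+10\gamma&=7\rho,&6\beta+60\delta&=0 .
\end{align*}
The solutions are the multiples of the stated vector, so it remains only to rescale $s$.
\prend

\subsection{$V_n$ for $n\geq7$}
For $b\in V_h$ let $o(b)=b_{h-1}$ be the mode that preserves weights.

\begin{prop}\label{generate}
For $n\geq1$, the space $V_n$ is the sum of the subspaces $a(-k)V_{n-k}$ with $a\in V_2$ and $k\geq1$.
\end{prop}

\pr
Let $x\in V_n$ be orthogonal to these subspaces. Then $a(k)x=0$ for all $a\in V_2$ and $k\geq1$, and we must show that $x=0$. As $x$ is primary, it is also killed by every weight-lowering mode of a vector in $M^0$.

Let $a\in V_2$ and $k\geq2$, and let $b$ be a vector of weight $h$ in $V_2$ or in $M^0$. The field $Y(a(-k)b,z)$ is the normally ordered product of $\sum_m\binom{-m-2}{k-2}a(m)z^{-m-k}$ and $Y(b,z)$. When its zero mode acts on $x$, only $m=-1$ and $m=0$ contribute, so
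\begin{equation}\label{zhu}
(-1)^k\,o(a(-k)b)x=b_h\,a(-1)x+(k-1)\,o(b)a(0)x .
\end{equation}
The right side has degree at most one in $k$. Its second difference over $k=2,3,4$ therefore vanishes, and for every $s\in V_2\otimes V_2$ we get
\begin{equation}\label{second}
\bigl(o(X_6)+2o(X_5)+o(X_4)\bigr)x=0 .
\end{equation}
For $a=\omega$ and $b\in M^0_h$ we have $b_hDx=[b_h,D]x=h\,o(b)x$, and \eqref{zhu} becomes
$$o(L(-k)b)x=(-1)^k\bigl((k-1)n+h\bigr)o(b)x .$$
Use this to evaluate \eqref{second} for the tensor of Lemma \ref{relation}:
\begin{align*}
0&=n\bigl\{5\alpha+(3n+2)\beta+(4n+6)\gamma+(n+2)(n+4)\delta-16\rho+9\rho\bigr\}x\\
&=4n(62n^2-217n+187)\,x .
\end{align*}
The quadratic factor has discriminant $713$, which is not a square. Hence $x=0$.
\prend

\noindent{\bf [Proof of Theorem \ref{main}]}\quad
We show $V_n\subseteq C_2(V)$ for $n\geq5$ by induction, starting from Lemmas \ref{five} and \ref{six}. Let $n\geq7$ and $a\in V_2$. For $k\geq3$ we always have $a(-k)V\subseteq C_2(V)$. The spaces $a(-1)V_{n-1}=a_0V_{n-1}$ and $a(-2)V_{n-2}=a_{-1}V_{n-2}$ lie in $C_2(V)$ by the induction hypothesis. So $V_n\subseteq C_2(V)$ by Proposition \ref{generate}. Together with $DV\subseteq C_2(V)$, this gives one inclusion.

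Conversely, let $u,v$ be homogeneous. Then $u_{-2}v$ is zero if $u\in\bC\1$, lies in $DV$ if $v\in\bC\1$, and has weight at least $5$ otherwise. This gives the other inclusion.
\prend

\begin{rmk}
Proposition \ref{generate} also shows that $V$ is generated by $V_2$.
\end{rmk}

\begin{rmk}
Up to scaling and the contribution of $\omega\otimes\omega$, the coefficients in Lemma \ref{relation} are those of the known weight $6$ Casimir relation of $V^\natural$; see \cite{Ma}, \cite[(3.15)]{GK} and \cite[Lemma 8]{Mi}. The cubic in the proof of Proposition \ref{generate} is a multiple of the indicial polynomial, evaluated at $n-1$, of the differential equation \cite[(3.14)]{GK} for $j-744$. These agreements are not used above, but they give an independent check of the arithmetic.
\end{rmk}

\section{Appendix}
We prove the two standard facts from Section 2.
\medskip

\noindent{\bf [Proof of (F1)]}\quad
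On $V_n$ we have $L(1)D=2n+DL(1)$. Every nonzero eigenvalue of $DL(1)$ on $V_n$ is an eigenvalue of $L(1)D$ on $V_{n-1}$. Since $L(1)D=0$ on $V_0$, induction shows that all eigenvalues of $L(1)D$ on $V_n$ are positive for $n\geq1$.
\prend

\noindent{\bf [Proof of (F2)]}\quad
The Virasoro Verma module of central charge $c>1$ and lowest weight $k>0$ is irreducible \cite[Lecture 8]{KR}. The universal vacuum module, with basis $L(-n_1)\cdots L(-n_r)\1$ for $n_1\geq\cdots\geq n_r\geq2$, is irreducible unless $c=1-6(p-q)^2/pq$ for coprime integers $p,q\geq2$ (see \cite{W}). Both statements apply to $c=24$. So each $M^k$ has the stated form, and the sum of the $M^k$ is direct.

The space $P_k$ is the orthogonal complement of $\sum_{m>0}L(-m)V_{k-m}$ in $V_k$, so this sum has codimension $d_k$. Hence the operators $L(-m)$, $m>0$, generate $V$ from $\1$ together with $d_k$ vectors of each weight $k\geq2$. It follows that $\dim V_n\leq\sum_k\dim M^k_n$ for every $n$, and so $V=\bigoplus_kM^k$.
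\prend

\end{document}
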